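\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\wisa}{wisa}
\newcommand{\chinj}{\chi'_{\inj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title[Injective edge colorings of planar graphs]{Injective edge colorings of planar graphs \\ and the weak induced star arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{injective chromatic index} of a graph is the least number of induced star forests that partition its edges. Its \emph{weak induced star arboricity} is defined in the same way, except that only the individual stars must be induced. Axenovich, D\"orr, Rollin, and Ueckerdt showed that the maxima of these parameters over planar graphs lie between $18$ and $30$ and between $6$ and $10$, respectively. First, we prove that the second maximum is exactly $6$. Next, we deduce that every planar graph has injective chromatic index at most $24$, which halves the gap for the first. Both results extend to graphs with no $K_5$ minor. Finally, using the recent proof of Barnette's conjecture, we show that $3$-colorable planar graphs have injective chromatic index at most $22$ and oriented chromatic number at most $32$.
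\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Injective chromatic index}
An edge coloring of a graph $G$ is \emph{injective} if each color class is an induced star forest. The least number of colors in such a coloring is the \emph{injective chromatic index} $\chinj(G)$. This parameter goes back to Cardoso, Cerdeira, Cruz, and Dominic \cite{CCCD}, and Axenovich, D\"orr, Rollin, and Ueckerdt \cite{ADRU} studied it as the \emph{induced star arboricity}.

Bradshaw, Clow, and Xu \cite{BCX} proved the asymptotically tight bound $\chinj(G)\le(3+o(1))g$ for graphs of Euler genus $g$. They pointed out that much less is known for small genus, and they singled out the plane. There, the known bounds involve a companion parameter. Call a subgraph of $G$ a \emph{star layer} if each of its components is an induced star of $G$. Different stars of a layer may be joined by edges of $G$. The \emph{weak induced star arboricity} $\wisa(G)$ is the least number of star layers that partition $E(G)$.

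\begin{theorem}[\cite{ADRU}]\label{thm:ADRU}
With the maxima taken over all planar graphs $G$,
\[18\le\max\chinj(G)\le30\qquad\text{and}\qquad 6\le\max\wisa(G)\le10.\]
\end{theorem}

Both upper bounds come from Borodin's acyclic $5$-coloring theorem \cite{Borodin}, and to our knowledge neither has been improved. Axenovich et al.\ also showed that $d$-degenerate graphs satisfy $\wisa(G)\le2d$. Their greedy argument gives the bound $6$ for $3$-degenerate graphs, but for general planar graphs it again gives $10$.

\subsection{Background: Oriented chromatic number}
An \emph{oriented coloring} of an oriented graph is a proper vertex coloring in which all arcs between any two color classes point the same way. The \emph{oriented chromatic number} $\chi_o(G)$ is the least number of colors that suffices for every orientation of $G$. Raspaud and Sopena \cite{RS} derived the bound $80$ for planar graphs from Borodin's theorem, and Marshall \cite{Marshall} showed that $18$ colors may be needed. Pujol \cite{Pujol} recently lowered the analogous bound for $2$-edge-colored planar graphs from $80$ to $32$, and he announced the bound $56$ for oriented planar graphs.

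\subsection{Our results}
In Section \ref{sec:wisa}, we determine the second maximum in Theorem \ref{thm:ADRU}.

\begin{theorem}\label{thm:six}
If $G$ is planar, or more generally has no $K_5$ minor, then $\wisa(G)\le6$. Hence the maximum weak induced star arboricity of a planar graph is exactly $6$.
\end{theorem}

The proof uses neither acyclic colorings nor the Four Color Theorem. We orient a triangulation with out-degree three and distribute the arcs among three bipartite subgraphs of out-degree one. The difficulty is to separate adjacent in-neighbors of each vertex without creating an odd cycle in one of these subgraphs. A suitable vertex ordering lets us confine every cycle that arises to the closed neighborhood of one vertex, where we can control its parity.

In Section \ref{sec:inj}, we deduce our bound on the injective chromatic index.

\begin{theorem}\label{thm:24}
If $G$ is planar, or more generally has no $K_5$ minor, then $\chinj(G)\le24$.
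\end{theorem}

In Sections \ref{sec:inj} and \ref{sec:oriented}, we obtain stronger bounds for a large subclass.

\begin{theorem}\label{thm:forests}
Let $G$ be a subgraph of a plane triangulation whose vertices can be partitioned into two induced forests. Then $\chinj(G)\le22$ and $\chi_o(G)\le32$.
\end{theorem}

The hypothesis of Theorem \ref{thm:forests} holds for every $3$-colorable planar graph. Indeed, such a graph lies in a $3$-colorable triangulation \cite{Krol}, whose dual is cubic, bipartite, and $3$-connected. The dual has a Hamiltonian cycle by Barnette's conjecture, which is proved in the recent preprint \cite{Barnette} (see also \cite{Li}). The vertices on each side of this cycle induce a forest. We use \cite{Barnette} only for this observation.

\subsection{Notation and preliminaries}
Graphs are finite and simple. An arc $uv$ has \emph{tail} $u$ and \emph{head} $v$. In a plane triangulation, a vertex is \emph{inner} if it is not on the outer face, and a triangle is \emph{separating} if it bounds no face. None of $\wisa$, $\chinj$, and $\chi_o$ increases when we pass to a subgraph.

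\section{The weak induced star arboricity of planar graphs}\label{sec:wisa}

In this section we prove Theorem \ref{thm:six}. A \emph{good labeling} of a graph is an orientation, together with a label from $\{1,2,3\}$ on each arc, such that:
\begin{itemize}
\item[(G1)] arcs with a common tail have distinct labels;
\item[(G2)] arcs with a common head and adjacent tails have distinct labels;
\item[(G3)] every monochromatic directed cycle has even length.
\end{itemize}

\begin{lemma}\label{lem:layers}
If $G$ has a good labeling, then $\wisa(G)\le6$.
\end{lemma}
\begin{proof}
Consider the arcs with one label. By (G1), every cycle that they form is directed, so by (G3) they form a bipartite graph. Split these arcs into two sets according to the side containing the tail. By (G1), each set is a forest of stars centered at the heads. By (G2), these stars are induced.
\end{proof}

Most of the work concerns triangulations with no separating triangle. Until the end of Lemma \ref{lem:cycles}, fix such a triangulation $G$ on $n\ge5$ vertices, together with a good labeling of its outer triangle. We will extend this labeling to $G$. Every oriented triangle contains a directed path of length two, so we may name the outer vertices $v_1,v_2,v_n$ so that $v_2v_n$ and $v_nv_1$ are arcs.

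\subsection{Ordering the vertices}
We use the canonical ordering of Kant and He \cite{KH}, always making the leftmost choice. We include its construction, as we will need the details.

We delete vertices $v_n,v_{n-1},\dots,v_3$ in turn, and we write $G_k=G[v_1,\dots,v_k]$. For $k\ge3$, the graph $G_k$ will be a triangulated disc bounded by the edge $v_1v_2$ and a path $P_k$. We call $P_k$ the \emph{contour} and read it from $v_1$ on the left to $v_2$ on the right. A \emph{chord} is an edge joining two nonconsecutive vertices of $P_k$, so $v_1v_2$ is always a chord. A chord \emph{covers} the vertices of $P_k$ strictly between its ends.

The deleted vertex $v=v_k$ will be a vertex of $P_k$ on no chord. Its neighbors in $G_k$ then form a path
\[w_0,w_1,\dots,w_m\qquad(m\ge1)\]
from its left neighbor to its right neighbor on $P_k$. The vertices $w_1,\dots,w_{m-1}$ are the \emph{children} of $v$, and they replace $v$ on the contour. We use the notation $w_i$ whenever $v$ is clear from context.

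Since $G$ has no separating triangle, $v_n$ has at least two children, and $v_1v_2$ is the only chord of $P_{n-1}$. Let $v_{n-1}$ be the leftmost child of $v_n$. Call a vertex of $P_k-\{v_1,v_2\}$ \emph{fresh} if it has exactly one deleted neighbor. Call it \emph{free} if it is not fresh and lies on no chord. For $3\le k\le n-2$, let $v_k$ be the leftmost free vertex of $P_k$. It exists by the next lemma.

\begin{lemma}\label{lem:free}
For $3\le k\le n-2$, every chord of $P_k$ covers a free vertex.
\end{lemma}
\begin{proof}
It suffices to consider a chord $ab$ whose set of covered vertices is minimal. By planarity, these vertices lie on no chord. Suppose that they are all fresh. Each contour edge between $a$ and $b$ forms a face with a deleted vertex, and freshness forces this to be the same vertex $z$ for all these edges. The triangle $abz$ has the covered vertices in its interior, so it is the outer triangle. Thus $z=v_n$ forms a face with the first edge of $P_k$. This is impossible, since the inner face on $v_1v_n$ contains the deleted vertex $v_{n-1}$.
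\end{proof}

For an inner vertex $v$, put $\ell(v)=w_0$ and $r(v)=w_m$, and let $t(v)$ be the vertex of which $v$ is a child. Direct the edges from $v$ to $\ell(v)$, $r(v)$, and $t(v)$, and call them the \emph{left}, \emph{right}, and \emph{top arcs} of $v$. This directs each edge off the outer triangle exactly once. It is the Schnyder wood \cite{Schnyder} associated with the ordering.

We will repeatedly use two observations. First, a contour edge stays on the contour until one of its ends is deleted. If this end is inner, then the edge is its left or right arc. Second, a vertex is fresh when it enters the contour, and it stays fresh until one of its two contour neighbors is deleted. Hence every inner vertex other than $v_{n-1}$ is the head of a left or right arc.

We need some terms for an inner vertex $v$.
\begin{itemize}
\item It is \emph{open} if it is the head of a left arc, and \emph{closed} otherwise.
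\item It is \emph{leading} if it is deleted first among the inner vertices $u$ with $\ell(u)=\ell(v)$.
\item It has a \emph{left conflict} if $w_1w_0$ is an arc, and a \emph{right conflict} if $w_{m-1}w_m$ is an arc.
\item The vertex $\ell(v)$ is its \emph{left sibling} if there is an arc from $\ell(v)$ to $t(v)$. Likewise, $r(v)$ is its \emph{right sibling} if there is an arc from $r(v)$ to $t(v)$.
\item It is a \emph{pivot} if it is closed, has children, and has a right conflict.
\end{itemize}
Note that $v_{n-1}$ is closed and has a left conflict and a right sibling. It has no left sibling, because $v_nv_1$ is an arc.

\begin{lemma}\label{lem:order}
Let $v=v_k$ be an inner vertex.
\begin{itemize}
\item[(a)] If $v$ has children and a right conflict, then $r(w_i)=w_{i+1}$ for $0\le i<m$, and all children of $v$ are closed. No vertex has both a left and a right conflict.
\item[(b)] If $v$ has children and a left conflict, then $w_1$ is open and not leading.
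\item[(c)] If $v$ has a right sibling, then $v$ is closed. If $v$ has a left sibling, then $v$ is open, is leading, and is the head of no right arc.
\item[(d)] The path that follows right arcs from $v$ to $v_2$ has all its vertices on $P_k$.
\item[(e)] If $v$ has children and $w_0$ lies on no chord of $P_k$, then $r(w_0)=w_1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The child $w_{m-1}$ is deleted while $w_m$ is present. It is not fresh at that time, so $w_{m-2}$ was deleted earlier. Repeating this argument shows that $w_0,\dots,w_{m-1}$ are deleted in this order. Each child therefore keeps the same right neighbor throughout its time on the contour, so it receives no left arc. In particular, $w_0w_1$ is an arc and $v$ has no left conflict. If $m=1$, the two conflicts require opposite directions of one edge.

(b) The edge $w_0w_1$ stays on the contour until $w_1$ is deleted. Thus $w_1$ receives no right arc, so it is open. It is not leading, since $\ell(w_1)=\ell(v)$.

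(c) A sibling of $v$ forms a face with $v$ and $t(v)$. It is therefore a contour neighbor of $v$ from the deletion of $t(v)$ until the deletion of $v$. So a right sibling excludes left arcs into $v$, and a left sibling excludes right arcs into $v$. In the latter case $v\ne v_{n-1}$, so $v$ is open. A left sibling also enters the contour together with $v$, so $v$ is leading.

For (d) and (e), let $q$ be an inner vertex of $P_j$ that is not fresh, where $j\le n-2$. Let $y$ be the rightmost vertex of $P_j$ adjacent to $q$. We claim that $q$ is deleted while the part of $P_j$ from $y$ onward is intact, and that $r(q)=y$. Indeed, as long as $q$ is present and this part is intact, either $q$ is free, or $q$ lies on a chord that covers only vertices to the left of $y$. By Lemma \ref{lem:free}, the next deleted vertex lies to the left of $y$. When $q$ is deleted it lies on no chord, so $r(q)=y$.

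Once $q$ is deleted, $y$ is either $v_2$ or not fresh. Applying the claim repeatedly, starting with $q=r(v)$, proves (d). In (e), the vertex $w_0$ is not fresh on $P_{k-1}$. It lies on no chord of $P_{k-1}$, since a chord to a child of $v$ would create a separating triangle. The claim now gives $r(w_0)=w_1$.
\end{proof}

\subsection{Choosing the labels}
Each inner vertex $v$ will receive a permutation $(\lambda(v),\rho(v),\tau(v))$ of $(1,2,3)$, which labels its left, right, and top arcs. This ensures (G1). We also give $v_1$ and $v_2$ auxiliary permutations, subject only to $\tau(v_2)$ being the label of $v_2v_n$.

Every inner face has the form $vw_iw_{i+1}$, where $v$ is its first deleted vertex. If two arcs of the face enter $v$, then one of their tails is a sibling of the other. Otherwise, two arcs of the face can have a common head only at $w_0$ or $w_m$. As every triangle is a face, (G2) reduces to the following condition.
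\begin{itemize}
\item[(L1)] If $v$ has a left conflict, then $\lambda(v)$ differs from the label of $w_1w_0$. If $v$ has a right conflict, then $\rho(v)$ differs from the label of $w_{m-1}w_m$. If $u$ is a sibling of $v$, then $\tau(v)\ne\tau(u)$. Finally, $\lambda(v_{n-1})$ differs from the label of $v_nv_1$.
\end{itemize}

To obtain (G3), we impose four more conditions. Call $v$ \emph{exceptional} if it has no children, has a left sibling and a left conflict, and satisfies
\[\rho(v)=\lambda(r(v))=\tau(\ell(v)).\]
In this case $\ell(r(v))=\ell(v)$, so the arcs with label $\rho(v)$ lead from $v$ to $r(v)$, then to $\ell(v)$, and then along the top arc of $\ell(v)$.
\begin{itemize}
\item[(L2)] If $v$ is not exceptional, then $\rho(v)\ne\lambda(r(v))$.
\item[(L3)] If $v$ is open and leading, then $\lambda(v)\ne\rho(\ell(v))$. If $v$ is open and not leading, then $\lambda(v)\ne\tau(\ell(v))$.
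\item[(L4)] If $v$ is closed and has neither conflict, then $\lambda(v)\ne\rho(\ell(v))$.
\item[(L5)] If $w_i$ is a child of a pivot $v$, then $\tau(w_i)\ne\lambda(v)$ when $i$ is odd, and $\lambda(w_i)\ne\lambda(v)$ when $i$ is even.
\end{itemize}
We regard (L5) as a condition on the child.

\begin{lemma}\label{lem:labels}
The permutations can be chosen so that \textup{(L1)--(L5)} hold.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:order}(a), the closed vertices other than $v_{n-1}$ split into maximal sequences $x_1,\dots,x_s$ in which, for $j<s$, the vertex $x_{j+1}$ is a pivot with rightmost child $x_j$. Call these sequences \emph{chains}. We visit $v_3,\dots,v_{n-1}$ in order. We label an open vertex when we visit it, and we label a whole chain when we visit its first vertex $x_1$.

\smallskip
\emph{Open vertices.} Let $v$ be open, and write $u=\ell(v)$. By Lemma \ref{lem:order}, $v$ has at most one conflict, has no right sibling, and is not a child of a pivot.

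Suppose that $v$ has no left sibling. Then (L1)--(L3) forbid at most two values for one of $\lambda(v),\rho(v)$, and at most one value for the other. We choose them in that order.

Now suppose that $u$ is a left sibling of $v$, so that $v$ is leading. We ensure that $\tau(v)\ne\tau(u)$ by using $\tau(u)$ as $\lambda(v)$ or $\rho(v)$. There are three cases.
\begin{enumerate}
\item There is no left conflict. Choose $\rho(v)\ne\lambda(r(v))$, respecting a possible right conflict. Put $\lambda(v)=\tau(u)$ if $\rho(v)\ne\tau(u)$, and $\lambda(v)=\lambda(u)$ otherwise.
\item There is a left conflict and $\lambda(w_1)\ne\tau(u)$. Put $\lambda(v)=\tau(u)$, and choose $\rho(v)\ne\lambda(r(v))$ from the two remaining labels.
\item There is a left conflict and $\lambda(w_1)=\tau(u)$. By Lemma \ref{lem:order}(b) and condition (L3) for $w_1$, the vertex $v$ has no children. Give $v$ the permutation $(\lambda(u),\tau(u),\rho(u))$. Then $v$ is exceptional and satisfies (L1) and (L3).
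\end{enumerate}

\smallskip
\emph{Chains.} Let $x_1,\dots,x_s$ be a chain. By Lemma \ref{lem:order}(a), its right arcs have a common head $y$, which is already labeled. We let $\rho(x_1),\dots,\rho(x_s)$ alternate between $\rho(y)$ and $\tau(y)$. Either way of alternating satisfies (L2), as well as the right conflicts of $x_2,\dots,x_s$.

No vertex of the chain has a left sibling. Only $x_s$ can have a right sibling, since for $j<s$ the edge between $y$ and $t(x_j)=x_{j+1}$ is directed toward $y$. If $t(x_s)$ is a pivot, then by maximality $x_s$ is not its rightmost child, so $y$ is its next child. In that case, the chain containing $t(x_s)$ begins no later than $y$, and so it is already labeled.

We first check that either value of $\rho(x_s)$ allows $x_s$ to satisfy both (L5) and its sibling condition.
\begin{itemize}
\item[(i)] If $\rho(x_s)=\rho(y)$, put $\lambda(x_s)=\tau(y)$ and $\tau(x_s)=\lambda(y)$. Then $\tau(x_s)\ne\tau(y)$. Moreover, (L5) for $x_s$ follows from (L5) for $y$, since consecutive children have indices of opposite parity.
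\item[(ii)] If $\rho(x_s)=\tau(y)$, then $\tau(x_s)\ne\tau(y)$ holds automatically. At least one order of the two remaining labels satisfies (L5).
\end{itemize}

It remains to satisfy (L5) for $x_1,\dots,x_{s-1}$, and one further condition at $x_1$. This condition comes from a right conflict, a left conflict, or (L4).

If $x_1$ has a right conflict, choose the alternation to respect it. Label $x_s$ by (i) or (ii). Then, for $j=s-1,\dots,1$, order the two remaining labels of $x_j$ so that (L5) holds.

Otherwise, the further condition forbids one value $f$ for $\lambda(x_1)$. Choose the alternation with $\rho(x_s)=\rho(y)$, and put $\tau(x_j)=\lambda(y)$ for all $j$. This agrees with (i). For $j<s$ we have $\lambda(x_{j+1})=\rho(x_j)$, so (L5) holds for $x_j$. We are done unless $\lambda(x_1)=f$. If this happens and $s\ge2$, exchange $\lambda(x_1)$ and $\tau(x_1)$. This preserves (L5), because $\lambda(x_2)=\rho(x_1)$. If it happens and $s=1$, then $f=\tau(y)$, and we label $x_1$ by (ii) instead.

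\smallskip
\emph{The last vertex.} Let $v=v_{n-1}$ and $y=r(v)$. Choose $\lambda(v)$ to avoid the at most two values forbidden by (L1). Put $\rho(v)=\tau(y)$ if $\lambda(v)\ne\tau(y)$, and $\rho(v)=\rho(y)$ otherwise. Then $\tau(v)\ne\tau(y)$ and $\rho(v)\ne\lambda(y)$, and no other condition applies.
\end{proof}

\begin{lemma}\label{lem:cycles}
If \textup{(L1)--(L5)} hold, then every monochromatic directed cycle has even length.
\end{lemma}
\begin{proof}
Let $C$ be such a cycle. No arc leads from an outer vertex to an inner vertex, and the outer triangle satisfies (G3). Hence all vertices of $C$ are inner. Let $v=v_k$ be the first deleted vertex of $C$, so that $C\subseteq G_k$. Then $C$ enters $v$ from a child, and
\begin{equation}\label{eq:top}
\text{$C$ contains the top arc of no vertex of $P_k$.}
\end{equation}

We first show that
\begin{equation}\label{eq:right}
\text{$C$ does not enter $r(v)$ by the right arc of a nonexceptional vertex.}
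\end{equation}
Suppose that it does. By (L2) and \eqref{eq:top}, it leaves $r(v)$ by the right arc. By Lemma \ref{lem:order}(c), the head of a right arc is never exceptional. Lemma \ref{lem:order}(d) therefore lets us repeat this argument until $C$ reaches $v_2$, a contradiction.

Since $v$ has a child, it is not exceptional. By \eqref{eq:top} and \eqref{eq:right}, $C$ leaves $v$ by its left arc. Let $v=p_0,p_1,\dots,p_h$ be the vertices of $P_k$ read leftward from $v$, stopping at the first vertex $p_h$ that lies on a chord. This chord covers $v$, as otherwise it would cover a free vertex to the left of $v$. (If $k=n-1$, the chord is $v_1v_2$.) The vertices $p_1,\dots,p_{h-1}$ are fresh, since they lie on no chord and are not free.

The chord and the part of $P_k$ between its ends bound a disc. Let $U$ consist of the vertices of this disc other than the ends of the chord. Neither end can be deleted while a vertex of $U$ remains, so neither sends a left or right arc into $U$. Their top arcs, if any, leave $G_k$. Thus no arc of $G_k$ enters $U$ from outside. Since $v\in U$, the cycle $C$ lies in $U$ and avoids $p_h$.

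The fresh vertices $p_1,\dots,p_{h-1}$ are all deleted while $p_h$ is present, so they are deleted in this order. Hence $\ell(p_i)=p_{i+1}$ for $i<h$, and $p_i$ is leading for $i<h-1$. By \eqref{eq:top}, $C$ follows $p_0,\dots,p_i$ for some $1\le i<h$ and then takes the right arc of $p_i$. Thus $\lambda(p_{i-1})=\rho(p_i)$, and (L3) shows that $p_{i-1}$ is closed. Since $p_1,\dots,p_{h-1}$ are open, we have $i=1$.

By Lemma \ref{lem:order}(e), $C$ begins with $v,w_0,w_1$, and $v$ has no left conflict. As $v$ is closed and $\lambda(v)=\rho(w_0)$, condition (L4) shows that $v$ has a right conflict. So $v$ is a pivot.

The vertex $w_0$ is not exceptional, since otherwise $C$ would contain the top arc of $\ell(w_0)=p_2$, contrary to \eqref{eq:top}. The children of $v$ are closed, so they are not exceptional either. By (L2) and Lemma \ref{lem:order}(a), $C$ continues along $w_1,w_2,\dots$ until it takes a top arc. By \eqref{eq:right}, it does so before reaching $w_m=r(v)$. Therefore
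\[C=v\,w_0\,w_1\cdots w_j\,v\]
for some child $w_j$ with $\tau(w_j)=\lambda(v)$. By (L5), $j$ is even, and so is the length $j+2$ of $C$.
\end{proof}

\subsection{Gluing along cliques}
Say that a graph $H$ is \emph{extendable from} a clique $K$ if every good labeling of $K$ extends to a good labeling of $H$ with no arc from $K$ to $H-K$. Suppose that such a graph $H$ is pasted along $K$ to a graph $H'$. Then every good labeling of $H'$ extends to $H\cup H'$, with no new arc leaving a vertex of $H'$. Indeed, the arcs leaving any one vertex lie within one of the two graphs, and so does each triangle and each directed cycle.

\begin{lemma}\label{lem:extend}
Every plane triangulation is extendable from its outer triangle.
\end{lemma}
\begin{proof}
We use induction on the number of vertices, the case of three vertices being trivial. If there is a separating triangle, we extend the labeling first to its exterior and then to its interior. If there is none and there are at least five vertices, Lemmas \ref{lem:labels} and \ref{lem:cycles} apply.

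This leaves $K_4$, where we must match the three labels to the three arcs leaving the inner vertex. By (G2), each outer arc forbids one pair of an arc and a label. By Hall's theorem, three forbidden pairs prevent a perfect matching only if they are distinct and share an arc or share a label. The first case would give an outer vertex three incoming outer arcs. The second would make the outer triangle a monochromatic directed cycle. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Every planar graph is a subgraph of a triangulation, and a triangle with three distinct labels has a good labeling in any orientation. So Lemmas \ref{lem:layers} and \ref{lem:extend} give the upper bound for planar graphs. The lower bound is part of Theorem \ref{thm:ADRU}.

By Wagner's theorem \cite{Wagner}, a graph with no $K_5$ minor is a subgraph of a graph built by successively pasting plane triangulations and copies of the Wagner graph $V_8$ along edges and triangles. It suffices to show that each piece is extendable from each of its edges and triangles.

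For a triangle in a triangulation, apply Lemma \ref{lem:extend} on both sides. For an edge $e$ in a triangulation, first take the third vertex of a face containing $e$. Direct two arcs from it to the ends of $e$, using the two labels not on $e$, and then extend from this face. Finally, $V_8$ is cubic and triangle-free. Order its vertices starting with the ends of the given edge, direct all other edges toward the earlier end, and label the arcs leaving each vertex distinctly.
\end{proof}

\section{The injective chromatic index of planar graphs}\label{sec:inj}

We pass from star layers to induced star forests by contraction, as Faudree, Schelp, Gy\'arf\'as, and Tuza \cite{FSGT} did for matchings.

\begin{lemma}\label{lem:contract}
If $G$ has no $K_5$ minor, then each star layer of $G$ splits into four induced star forests.
\end{lemma}
\begin{proof}
Contract each star of the layer. The resulting graph has no $K_5$ minor, so it is $4$-colorable by the Four Color Theorem \cite{AH} and Wagner's theorem \cite{Wagner}. No edge of $G$ joins two stars of the same color, and each star is induced.
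\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:24}]
Apply Lemma \ref{lem:contract} to each of the six layers given by Theorem \ref{thm:six}.
\end{proof}

For the first bound in Theorem \ref{thm:forests}, we use separating decompositions of quadrangulations.

\begin{lemma}[\cite{FO}]\label{lem:sep}
The edges of a plane quadrangulation can be directed and colored with $0$ and $1$ so that the following hold. Two opposite outer vertices are sinks, and every other vertex has exactly one outgoing arc of each color. Two incoming arcs that are consecutive around a vertex have the same color.
\end{lemma}

\begin{proof}[Proof of the first bound in Theorem \ref{thm:forests}]
We may assume that $G$ is a triangulation on at least four vertices, partitioned into sets $X$ and $Y$ that induce forests. Root each tree, and group its edges by depth modulo $3$. This splits each forest into three induced star forests, using six colors in all.

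Each face of $G$ has exactly one edge within $X$ or within $Y$, so the edges between $X$ and $Y$ form a quadrangulation $Q$. Direct and color $Q$ by Lemma \ref{lem:sep}.

We claim that arcs $uw$ and $u'w$ of $Q$ have the same color whenever $uu'\in E(G)$. The edge $uu'$ is a diagonal of a face $uau'b$ of $Q$. If $w\in\{a,b\}$, the two arcs are consecutive at $w$. Otherwise, the path $uwu'$ divides the complement of this face in the sphere into two discs, each bounded by a $4$-cycle. Take one that does not contain the outer face of $Q$. If it has $p$ interior vertices, then it has $2p$ interior edges, all of which must leave these vertices. Hence all edges at $w$ in this disc are incoming, which proves the claim.

Let $h:V(G)\to\{0,1\}$ color both forests properly. Classify an arc of $Q$ with tail $u$ and color $c$ by the part containing $u$ and by the parity of $c+h(u)$. Each of the four classes is a forest of stars centered at the heads. By the claim, the stars are induced. Lemma \ref{lem:contract} now colors $E(Q)$ with $16$ further colors.
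\end{proof}

\section{The oriented chromatic number of planar graphs with two induced forests}\label{sec:oriented}

In this section we finish the proof of Theorem \ref{thm:forests}. We combine the encoding of forests used by Raspaud and Sopena \cite{RS} with a signed projective cube, as used by Pujol \cite{Pujol}. We need the theorem that every signed bipartite planar graph maps to the signed projective cube of dimension $3$. Naserasr, Rollov\'a, and Sopena derived it from a theorem of Guenin, and it can be stated as follows.

\begin{theorem}[\cite{NRS}]\label{thm:NRS}
Let $H$ be a bipartite planar graph with parts $A$ and $B$, in which every edge carries the number $1$ or $3$. There is a map $x:V(H)\to\{0,1\}^4$, with even weights on $A$ and odd weights on $B$, such that the number on each edge $uv$ is the Hamming distance between $x(u)$ and $x(v)$.
\end{theorem}

\begin{proof}[Proof of the second bound in Theorem \ref{thm:forests}]
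Fix an orientation of $G$ and a partition into sets $X$ and $Y$ that induce forests. Give the number $1$ to each arc from $X$ to $Y$, and the number $3$ to each arc from $Y$ to $X$. Subdivide each remaining edge once, and number its two halves $1$ and $3$. Apply Theorem \ref{thm:NRS} with $X\subseteq A$ and $Y\subseteq B$. The ends of a subdivided edge receive distinct words, since they have different distances from the word of its middle vertex.

Fix a linear order on $\{0,1\}^4$. Working outward from a root in each tree, choose bits $b(v)$ so that an arc $uv$ of either forest has $b(u)=b(v)$ exactly when $x(u)<x(v)$. Color each vertex $v$ with the pair $(x(v),b(v))$.

This is a proper coloring with at most $32$ colors, and the colors at the ends of an edge determine its direction. If the two words have weights of different parity, their distance determines it. Otherwise, their order and the two bits determine it. Hence the coloring is oriented.
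\end{proof}

\section{Conclusion}

Theorem \ref{thm:six} is best possible, but we have not determined the largest injective chromatic index of a planar graph. It now lies between $18$ and $24$. Since six layers can be necessary, a further improvement cannot spend four separate colors on every layer.

\begin{question}
Does every planar graph $G$ satisfy $\chinj(G)\le18$?
\end{question}

We also have not improved the announced bound $\chi_o(G)\le56$ for arbitrary planar graphs. Some triangulations have no partition into two induced forests, so the following question needs a new idea.

\begin{question}
Does every planar graph $G$ satisfy $\chi_o(G)\le32$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AH} K.~Appel and W.~Haken. \emph{Every Planar Map is Four Colorable}. Contemp. Math. 98, Amer. Math. Soc., 1989.
\bibitem{ADRU} M.~Axenovich, P.~D\"orr, J.~Rollin, and T.~Ueckerdt. Induced and weak induced arboricities. \emph{Discrete Math.} 342 (2019). arXiv:1803.02152.
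\bibitem{Borodin} O.~V. Borodin. On acyclic colorings of planar graphs. \emph{Discrete Math.} 25 (1979), 211--236.
\bibitem{BCX} P.~Bradshaw, A.~Clow, and J.~Xu. Injective edge colorings of degenerate graphs and the oriented chromatic number. arXiv:2308.15654.
\bibitem{CCCD} D.~M. Cardoso, J.~O. Cerdeira, J.~P. Cruz, and C.~Dominic. Injective edge chromatic index of a graph. arXiv:1510.02626.
\bibitem{FSGT} R.~J. Faudree, R.~H. Schelp, A.~Gy\'arf\'as, and Zs.~Tuza. The strong chromatic index of graphs. \emph{Ars Combin.} 29B (1990), 205--211.
\bibitem{FO} H.~de Fraysseix and P.~Ossona de Mendez. On topological aspects of orientations. \emph{Discrete Math.} 229 (2001), 57--72.
\bibitem{KH} G.~Kant and X.~He. Regular edge labeling of $4$-connected plane graphs and its applications in graph drawing problems. \emph{Theoret. Comput. Sci.} 172 (1997), 175--193.
\bibitem{Krol} M.~Kr\'ol. On a sufficient and necessary condition of $3$-colorableness for the planar graphs, I and II. \emph{Prace Nauk. Inst. Mat. Fiz. Teoret. Politechn. Wroc\l aw.}, 1972--1973.
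\bibitem{Li} Z.~Li. A note on the proof of Barnette's conjecture. arXiv:2610.30490.
\bibitem{Marshall} T.~H. Marshall. On oriented graphs with certain extension properties. \emph{Ars Combin.} 120 (2015), 223--236.
\bibitem{NRS} R.~Naserasr, E.~Rollov\'a, and \'E.~Sopena. Homomorphisms of planar signed graphs to signed projective cubes. \emph{Discrete Math. Theor. Comput. Sci.} 15(3) (2013).
\bibitem{Barnette} OpenAI. Paired states and Hamiltonian cycles in cubic bipartite planar graphs. Preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{Pujol} C.~Pujol. Universal targets for two-edge-coloured and signed planar graphs. arXiv:2612.41257.
\bibitem{RS} A.~Raspaud and \'E.~Sopena. Good and semi-strong colorings of oriented planar graphs. \emph{Inform. Process. Lett.} 51 (1994), 171--174.
\bibitem{Schnyder} W.~Schnyder. Embedding planar graphs on the grid. \emph{Proc. 1st ACM--SIAM Symposium on Discrete Algorithms} (1990), 138--148.
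\bibitem{Wagner} K.~Wagner. \"Uber eine Eigenschaft der ebenen Komplexe. \emph{Math. Ann.} 114 (1937), 570--590.
\end{thebibliography}

\end{document}
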